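\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}[1]{\E\left[#1\right]}
\newcommand{\law}{\mathrm{Law}}

\title{A Subsampling Proof of the Mean-Field Limit for Latent Variable
Processes on Co-Evolving Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Ganguly, Spiliopoulos and Sussman on
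co-evolving latent space networks. The theorem identifies the large-population limit of
the opinions of a random sample of agents, jointly with the history of the edges between
them. Our proof uses the fact that an average over the population is close in $L^2$,
uniformly in the population size, to an average over finitely many additional sampled
agents. Convergence of samples of all sizes therefore passes directly from one time step
to the next. We need no conditional propagation of chaos, no coupling and no
exchangeability. The argument also weakens the hypotheses: the interaction function may
be merely measurable, and one finite exponential moment is enough.
\end{abstract}

\noindent Keywords: Interacting particle systems, co-evolving networks, opinion dynamics,
mean-field limit, subsampling

\section{Introduction}
\label{sec:intro}

In many models of opinion formation, agents move toward the opinions of their contacts
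and choose contacts whose opinions are near their own. The bounded confidence model
\cite{HK} and the co-evolving latent space network model with attractors \cite{Zhu} are
two examples. Classical mean-field theory \cite{Szn} does not apply to such systems as it
stands, since the network is random, may remember its past, and is driven by the opinions
that it influences. Limit theorems for continuous-time systems on evolving networks can be
found in \cite{BW,Ayi,CP}.

Ganguly, Spiliopoulos and Sussman \cite{GSS} treated a discrete-time class of models that
covers noisy, single-type versions of both examples. They proposed to follow a random
sample of $k$ agents together with the subnetwork that it spans. Their main result
\cite[Theorem 2.8]{GSS} is that this sample converges in distribution, and they deduce
their hydrodynamic and graphon limits from it. The proof carries four properties through
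an induction on time: joint exchangeability, uniform integrability, absolute continuity
and convergence. Its central step combines a conditional propagation of chaos theorem
with continuity of conditional laws, Skorokhod representation and a conditional Slutsky
lemma. The extension to several types of agents by Ganguly and Spiliopoulos \cite{GS}
also rests on that conditional propagation of chaos theorem. We know of no other proof.
The purpose of this paper is to give an elementary one.

The model is as follows. At time $t\in\N_0$, agent $i\in[1:n]$ has an opinion
$Z^n_i(t)\in\R^d$. The network is a symmetric $\{0,1\}$-matrix $A^n(t)$ with
$A^n_{ii}(t)=1$. For a fixed $\gamma\in(0,1)$ and noise vectors $\xi_i(t)$,
\begin{equation}
\label{eq:Zn}
Z^n_i(t+1)=(1-\gamma)Z^n_i(t)+\gamma L^n_i(t)+\xi_i(t),
\qquad
L^n_i(t)=\frac{\sum_{j=1}^n A^n_{ij}(t)Z^n_j(t)}{\sum_{j=1}^n A^n_{ij}(t)}.
\end{equation}
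Let $\F^{A,n}_t$ be generated by the opinions up to time $t$ and the networks up to time
$t-1$. For $i\ne j$,
\begin{equation}
\label{eq:An}
\PP\left(A^n_{ij}(t)=1\,\middle|\,\F^{A,n}_t\right)=
\begin{cases}
B_0\big(Z^n_i(0),Z^n_j(0)\big)&\text{if }t=0,\\
B\big(A^n_{ij}(t-1),Z^n_i(t),Z^n_j(t)\big)&\text{if }t>0.
\end{cases}
\end{equation}
Here $B_0$ and $B$ are Borel functions with values in $[0,1]$. They are symmetric in the
two opinions, as the network is undirected.

Our contributions are the following.
\begin{itemize}
\item We replace conditional propagation of chaos, and the lemmas that support it, by the
formula for the variance of a sample mean (Lemma \ref{lem:sub}). The induction then
carries only the convergence statement itself.
\item We obtain the required moment bound from a leave-one-out identity and Jensen's
inequality (Lemma \ref{lem:tail}).
\item We draw the noise and the new edges in a single step. The noise density makes this
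step continuous, so we need neither continuity of $B$ nor absolute continuity of the
limit.
\end{itemize}

The sample formulation, the induction on time and the treatment of $L^n_i$ as a ratio of
two averages are due to \cite{GSS}. So is the plan of bounding $L^n_i$ through convexity
and the conditional mean of the inverse degree. Lemma \ref{lem:sub} adapts to networks
the classical principle that convergence of exchangeable sequences carries over to their
empirical averages; see Kallenberg \cite{Kal} and Kotelenez and Kurtz \cite{KK}. Its
proof is the approximation argument of \cite[Theorem 3.2]{Bil}. The leave-one-out identity
is the usual size-biasing of a Bernoulli sum. It is also well known that nondegenerate
noise can replace continuity of the coefficients; see Lacker \cite{Lac} for
McKean--Vlasov diffusions. All of these steps are proved below, and no result of
\cite{GSS} or \cite{GS} is used.

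Section \ref{ssec:notation} fixes notation. Section \ref{sec:results} gives the
assumptions, the limiting model and the results, which are Theorem \ref{thm:main} and
Corollary \ref{cor:hydro}. Section \ref{sec:proof} contains the proofs.

\subsection{Notation}
\label{ssec:notation}

We mostly keep the notation of \cite{GSS}. Thus $[a:b]=\{a,\dots,b\}$,
$x_{1:k}=(x_1,\dots,x_k)$ and $x[t]=(x(0),\dots,x(t))$. The space of $\mathcal X$-valued
paths $x[t]$ is $\mathcal M_t(\mathcal X)$, and $\F^n_t=\sigma(Z^n[t],A^n[t])$. Spaces of
opinions, matrices and paths carry the Euclidean metric. We write $\Rightarrow$ for
convergence in distribution. From the theory of weak convergence we use the portmanteau
theorem and the mapping theorem \cite[Section 2]{Bil}. The latter says that
$V^n\Rightarrow V$ implies $g(V^n)\Rightarrow g(V)$ whenever $g$ is Borel and almost
surely continuous at $V$.

\section{Assumptions and the Limit of a Random Sample}
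\label{sec:results}

\subsection{Assumptions}

\begin{assumption}[Conditional Structure]
\label{as:cond}
The vectors $\xi_i(t)$ are i.i.d.\ with a Lebesgue density $\rho$. For every $n$ and
$t\ge0$, the family $(\xi_i(t))_i$ is independent of $\F^n_t$, and the variables
$A^n_{ij}(t)$, $i<j$, are conditionally independent given $\F^{A,n}_t$.
\end{assumption}

\begin{assumption}[Initial Conditions]
\label{as:init}
The measures $\mu^n_0:=\frac1n\sum_{i}\delta_{Z^n_i(0)}$ converge weakly, in probability,
to a deterministic probability measure $\mu_0$. The function $B_0$ is continuous at
$\mu_0\otimes\mu_0$-almost every point.
\end{assumption}

\begin{assumption}[Tails and Interactions]
\label{as:bds}
Put $b(z,z')=\min\{B_0(z,z'),B(0,z,z'),B(1,z,z')\}$.
\begin{enumerate}[label=(\alph*)]
\item For some $c>0$, we have $\limsup_n\frac1n\sum_i\E e^{c|Z^n_i(0)|}<\infty$ and
$\E e^{c|\xi_1(0)|}<\infty$.
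\item One of the following holds, for some positive constants $\bar C$ and $C_b$.
\begin{enumerate}[label=(\roman*)]
\item $b(z,z')\ge\bar Ce^{-C_b|z-z'|}$ for all $z,z'$.
\item $B_0(z,z')=B(a,z,z')=0$ whenever $|z-z'|>C_b$, and for each $z$ the function
$b(z,\cdot)$ is positive on a neighborhood of $z$.
\end{enumerate}
\end{enumerate}
\end{assumption}

\begin{remark}[Comparison of Hypotheses]
These conditions follow from Assumptions 2.1--2.3 of \cite{GSS}. There $Z^n(0)$ is
exchangeable and (a) is required for every $c$. The measure $\mu_0$ is absolutely
continuous, and both $B_0$ and $B$ are Lebesgue-a.e.\ continuous. In case (ii) the kernels
are positive and continuous at each point of the diagonal, which gives our neighborhood
condition. Symmetry of the kernels is implicit in \cite{GSS}, where the limiting edge rule
is imposed for both orders of each pair.
\end{remark}

\subsection{The Limiting Model}

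\subsubsection{Intuition}

A sampled agent is influenced by the population only through the numerator and the
denominator of $L^n_i(t)$. After division by $n$, both are population averages. They can
be estimated by polling $r$ further agents, with an error of order $r^{-1/2}$ whatever the
value of $n$. Up to this error, the next move of $k$ sampled agents is determined by their
noise and by the present state of $k+r$ sampled agents. This is why convergence for all
sample sizes at time $t$ should give convergence for all sample sizes at time $t+1$.

\subsubsection{Construction}

For paths $x,y\in\mathcal M_t(\R^d)$ and $t\ge1$, define recursively
\begin{equation}
\label{eq:Bt}
B_t(x,y)=p\,B\big(1,x(t),y(t)\big)+(1-p)\,B\big(0,x(t),y(t)\big),
\qquad p=B_{t-1}\big(x[t-1],y[t-1]\big).
\end{equation}

\begin{definition}[Limiting Mean-Field Process]
\label{def:lim}
For $i\ne j$ in $\N$ and $t\ge0$, take $Z^{(i)}(0)$ with law $\mu_0$, $\xi^{(i)}(t)$ with
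density $\rho$, and $U_{ij}(t)=U_{ji}(t)$ uniform on $[0,1]$, all independent apart from
this symmetry. With $\mu_t=\law(Z^{(1)}[t])$, set
\begin{align}
\big(D^{(i)}(t),N^{(i)}(t)\big)&=\int\big(1,y(t)\big)\,B_t\big(Z^{(i)}[t],y\big)\,\mu_t(dy),
\label{eq:DN}\\
Z^{(i)}(t+1)&=(1-\gamma)Z^{(i)}(t)+\gamma\,\frac{N^{(i)}(t)}{D^{(i)}(t)}+\xi^{(i)}(t).
\label{eq:Z}
\end{align}
Let $A^{(ii)}(t)=1$. For $i\neq j$, let $A^{(ij)}(t)$ be the indicator of the event that
$U_{ij}(t)$ is at most $B_0(Z^{(i)}(0),Z^{(j)}(0))$ if $t=0$, and at most
$B(A^{(ij)}(t-1),Z^{(i)}(t),Z^{(j)}(t))$ if $t>0$.
\end{definition}

The step from $t$ to $t+1$ requires $\E|Z^{(1)}(t)|<\infty$ and $D^{(i)}(t)>0$ almost
surely. We verify both in the course of the proof. The path $Z^{(i)}[t]$ is a Borel
function, the same for each $i$, of $Z^{(i)}(0)$ and the noise of agent $i$. Hence the
opinion paths are i.i.d.\ and independent of the $U_{ij}$. Given these paths, the edges
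are independent two-state Markov chains with initial law given by $B_0$ and transitions
given by $B$. This is the limiting process of \cite[Definition 2.5]{GSS}. Since
\eqref{eq:Bt} is the forward equation of such a chain,
\begin{equation}
\label{eq:edge}
\ex{A^{(ij)}(t)\,\middle|\,Z^{(i)}[t],Z^{(j)}[t]}=B_t\big(Z^{(i)}[t],Z^{(j)}[t]\big),
\qquad i\ne j.
\end{equation}

\subsubsection{Convergence Results}

\begin{theorem}[Limit of a Random Sample]
\label{thm:main}
Under Assumptions \ref{as:cond}--\ref{as:bds}, the process of Definition \ref{def:lim} is
well defined at all times. Fix $k\in\N$ and $t\in\N_0$. Let $m_1,\dots,m_k$ be drawn
uniformly from $[1:n]$, with or without replacement, independently of the system. Then, as
$n\to\infty$,
\[
X^n_k(t):=\Big(Z^n_{m_{1:k}}[t],A^n_{m_{1:k},m_{1:k}}[t]\Big)
\ \Rightarrow\
X_k(t):=\Big(Z^{(1:k)}[t],A^{(1:k,1:k)}[t]\Big).
\]
\end{theorem}

The same argument gives the hydrodynamic limits of \cite[Theorem 2.9]{GSS}.

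\begin{corollary}[Empirical Measures]
\label{cor:hydro}
Under the same assumptions, fix $t$ and put
\[
\nu^n_i=\frac1n\sum_{j=1}^n\delta_{(Z^n_i[t],Z^n_j[t],A^n_{ij}[t])},
\qquad
\nu=\law\Big(Z^{(1)}[t],Z^{(2)}[t],A^{(12)}[t]\,\Big|\,Z^{(1)}[t]\Big).
\]
Then $(Z^n_{m_1}[t],\nu^n_{m_1})\Rightarrow(Z^{(1)}[t],\nu)$, and
$\frac1n\sum_j\delta_{Z^n_j[t]}\to\mu_t$ in probability. If $Z^n(0)$ is exchangeable, then
$m_1$ may be replaced by any fixed index.
\end{corollary}

The graphon and multiplexon limits of \cite{GSS} are derived in Section 8 of that paper
from the sample limit by a second moment computation. We have nothing to add to that step.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

From now on $m_1,m_2,\dots$ is an infinite i.i.d.\ uniform sequence in $[1:n]$,
independent of the system and its noise. We have
\begin{equation}
\label{eq:tie}
\PP(m_1,\dots,m_k\text{ are not distinct})\le\frac{k^2}{2n}.
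\end{equation}
Conditioning on distinctness gives a sample without replacement, so it is enough to treat
this sequence.

\subsection{The Inductive Claim and Two Lemmas}

We write $(H_t)$ for the statement that the limiting process is well defined up to time
$t$ and that $X^n_k(t)\Rightarrow X_k(t)$ for every $k\in\N$.

The first lemma says that $(H_t)$ already implies the convergence of population averages.
Let $\mathcal E_t=\mathcal M_t(\R^d)^2\times\mathcal M_t(\{0,1\})$. For a function
$\varphi$ on $\mathcal E_t$ and $i\ne l$, abbreviate
\[
\varphi^n_{il}=\varphi\big(Z^n_{m_i}[t],Z^n_{m_l}[t],A^n_{m_im_l}[t]\big),
\qquad
\varphi^{(il)}=\varphi\big(Z^{(i)}[t],Z^{(l)}[t],A^{(il)}[t]\big).
\]

\begin{lemma}[Subsampling]
\label{lem:sub}
Assume $(H_t)$. Let $\varphi:\mathcal E_t\to\R^{d'}$ be continuous, with
$K:=\limsup_n\E|\varphi^n_{12}|^2<\infty$. Put
\[
S^n_i=\frac1n\sum_{j=1}^n\varphi\big(Z^n_{m_i}[t],Z^n_j[t],A^n_{m_ij}[t]\big),
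\qquad
S^{(i)}=\ex{\varphi^{(il)}\,\middle|\,Z^{(i)}[t]}\quad(\text{for any }l\ne i).
\]
Then $(X^n_k(t),S^n_{1:k})\Rightarrow(X_k(t),S^{(1:k)})$ for every $k$.
\end{lemma}

The second lemma concerns only the finite system. Call a sequence of random vectors
$(V^n)_n$ \emph{light-tailed} if $\limsup_n\E e^{c|V^n|}<\infty$ for some $c>0$.

\begin{lemma}[Tails]
\label{lem:tail}
For each $t$, the sequence $(Z^n_{m_1}(t))_n$ is light-tailed. In particular,
$\limsup_n\E|Z^n_{m_1}(t)|^2<\infty$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} given Lemmas \ref{lem:sub} and \ref{lem:tail}}

We prove $(H_t)$ by induction. Fix $k$. For $z\in(\R^d)^k$, let $\pi_0(\cdot\,|\,z)$ be
the law of a symmetric $k\times k$ matrix with unit diagonal whose entries above the
diagonal are independent Bernoulli variables with means $B_0(z_i,z_j)$. For an adjacency
matrix $a'$, define $\pi(\cdot\,|\,a',z)$ in the same way with means $B(a'_{ij},z_i,z_j)$.

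\medskip
\noindent\textbf{Base case.}
Given $Z^n(0)$, the vector $Z^n_{m_{1:k}}(0)$ has law $(\mu^n_0)^{\otimes k}$. Assumption
\ref{as:init} therefore gives $Z^n_{m_{1:k}}(0)\Rightarrow Z^{(1:k)}(0)$. If $f$ is bounded
and continuous, then $h_0(z)=\sum_af(z,a)\pi_0(a\,|\,z)$ is bounded and
$\mu_0^{\otimes k}$-a.e.\ continuous. By \eqref{eq:An}, \eqref{eq:tie} and the mapping
theorem,
\[
\E f\big(X^n_k(0)\big)=\E h_0\big(Z^n_{m_{1:k}}(0)\big)+O(1/n)
\ \to\ \E h_0\big(Z^{(1:k)}(0)\big)=\E f\big(X_k(0)\big).
\]
This is $(H_0)$. Now assume $(H_t)$.

\medskip
\noindent\textbf{Step 1: The limit is defined at time $t+1$.}
By $(H_t)$, Lemma \ref{lem:tail} and the portmanteau theorem, $\E|Z^{(1)}(t)|^2<\infty$.
So the integral \eqref{eq:DN} converges. The definition of $B_t$ gives
$B_t(x,y)\ge b(x(t),y(t))$. In both cases of Assumption \ref{as:bds}(b), the function
$b(z,\cdot)$ is positive near $z$. Hence $D^{(i)}(t)>0$ whenever $Z^{(i)}(t)$ lies in the
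support of its own law, which happens almost surely.

\medskip
\noindent\textbf{Step 2: The local averages converge.}
Apply Lemma \ref{lem:sub} to $\varphi(x,y,a)=a(t)\,(1,y(t))\in\R^{1+d}$. Its moment
condition holds by Lemma \ref{lem:tail}. The last $d$ coordinates of $S^n_i$, divided by
the first, equal $L^n_{m_i}(t)$. By \eqref{eq:edge}, $S^{(i)}=(D^{(i)}(t),N^{(i)}(t))$,
and the first coordinate is almost surely positive. The mapping theorem gives
\begin{equation}
\label{eq:W}
\big(X^n_k(t),W^n\big)\Rightarrow\big(X_k(t),W\big),
\end{equation}
where, for $i\in[1:k]$,
\[
W^n_i=(1-\gamma)Z^n_{m_i}(t)+\gamma L^n_{m_i}(t),
\qquad
W_i=(1-\gamma)Z^{(i)}(t)+\gamma N^{(i)}(t)/D^{(i)}(t).
\]

\medskip
\noindent\textbf{Step 3: The noise and the new edges.}
Write a sample history up to time $t+1$ as $(x,z,a)$. Here $x$ is the history up to time
$t$, $z$ is the new vector of opinions and $a$ is the new matrix. Let $a'(x)$ be the last
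matrix in $x$. For bounded continuous $f$, put
\[
h(x,z)=\sum_af(x,z,a)\,\pi\big(a\,|\,a'(x),z\big),
\qquad
Qf(x,w)=\int h(x,z)\,\rho^{\otimes k}(z-w)\,dz.
\]
The function $h$ is bounded by $\|f\|_\infty$. For fixed $z$ it is continuous in $x$,
because $a'(x)$ is locally constant. Moreover,
\begin{align*}
|Qf(\tilde x,\tilde w)-Qf(x,w)|
\le{}&\|f\|_\infty\big\|\rho^{\otimes k}(\cdot-\tilde w)-\rho^{\otimes k}(\cdot-w)\big\|_{L^1}\\
&+\int|h(\tilde x,z)-h(x,z)|\,\rho^{\otimes k}(z-w)\,dz.
\end{align*}
As $(\tilde x,\tilde w)\to(x,w)$, the first term vanishes by continuity of translation in
$L^1$ and the second by dominated convergence. So $Qf$ is bounded and continuous.

Condition on $\F^n_t$ and on distinct values of $m_1,\dots,m_k$. By Assumption
\ref{as:cond}, the new opinions $z=W^n+\xi_{m_{1:k}}(t)$ have density
$\rho^{\otimes k}(\cdot-W^n)$. Given these as well, the new matrix has law
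$\pi(\cdot\,|\,a'(X^n_k(t)),z)$. The limiting process makes the same transition from
$(X_k(t),W)$ by construction. So \eqref{eq:tie} and \eqref{eq:W} give
\[
\E f\big(X^n_k(t+1)\big)=\E\,Qf\big(X^n_k(t),W^n\big)+O(1/n)
\ \to\ \E\,Qf\big(X_k(t),W\big)=\E f\big(X_k(t+1)\big).
\]
Since $k$ was arbitrary, $(H_{t+1})$ holds. \qed

\subsection{Proof of Lemma \ref{lem:sub}}

By $(H_t)$ and the portmanteau theorem, $\E|\varphi^{(12)}|^2\le K$, so $S^{(i)}$ is well
defined. For $r\in\N$ and $i\le k$, average over the next $r$ sampled agents:
\[
S^{n,r}_i=\frac1r\sum_{l=k+1}^{k+r}\varphi^n_{il},
\qquad
S^{(i),r}=\frac1r\sum_{l=k+1}^{k+r}\varphi^{(il)}.
\]
Given the $n$-agent system and $m_i$, the terms of the first sum are i.i.d.\ with mean
$S^n_i$, because the $m_l$ are i.i.d.\ uniform. Given $Z^{(i)}[t]$, the terms of the second
sum are i.i.d.\ with mean $S^{(i)}$, because they are a fixed function of $Z^{(i)}[t]$ and
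of the i.i.d.\ pairs $(Z^{(l)}[t],U_{il}[t])$, which are independent of $Z^{(i)}[t]$.
Therefore
\[
\E\big|S^{n,r}_i-S^n_i\big|^2\le\frac{\E|\varphi^n_{12}|^2}{r},
\qquad
\E\big|S^{(i),r}-S^{(i)}\big|^2\le\frac Kr.
\]
For fixed $r$, the pair $(X^n_k(t),S^{n,r}_{1:k})$ is a continuous function of
$X^n_{k+r}(t)$. By $(H_t)$ it converges in distribution to $(X_k(t),S^{(1:k),r})$. Hence,
for every bounded $1$-Lipschitz function $g$,
\[
\limsup_{n\to\infty}
\Big|\E g\big(X^n_k(t),S^n_{1:k}\big)-\E g\big(X_k(t),S^{(1:k)}\big)\Big|
\le2\sqrt{kK/r}.
\]
Letting $r\to\infty$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:tail}}

Linear combinations of light-tailed sequences are light-tailed, since
$e^{c|u+v|}\le e^{2c|u|}+e^{2c|v|}$. The sequences $Z^n_{m_1}(0)$ and $\xi_{m_1}(t)$ are
light-tailed by Assumption \ref{as:bds}(a). By \eqref{eq:Zn} and induction, it suffices to
show that $L^n_{m_1}(t)$ is light-tailed whenever $Z^n_{m_1}(t)$ is. We drop $n$ and $t$
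from the notation.

In case (ii) of Assumption \ref{as:bds}(b), this follows from $|L_i-Z_i|\le C_b$.

In case (i), fix $i$ and write $\E'$ for the conditional expectation given $\F^{A,n}_t$.
Put $p_j=\E'A_{ij}$ and $\Delta=\sum_jA_{ij}\ge1$. The variables $A_{ij}$ and
$\Delta-A_{ij}$ are conditionally independent, and $1+\Delta-A_{ij}\le2\Delta$. So
\begin{equation}
\label{eq:deg}
1=\sum_{j=1}^n\E'\frac{A_{ij}}{\Delta}
=\sum_{j=1}^np_j\,\E'\frac1{1+\Delta-A_{ij}}
\ge\frac12\Big(\sum_{j=1}^np_j\Big)\E'\frac1\Delta.
\end{equation}
Set $Y_j=e^{c|Z_j|}$ and $\bar Y=\frac1n\sum_jY_j$, with $c>0$ chosen so that
$\limsup_n\E\bar Y<\infty$. Let $q=C_b/c$. Condition (i) gives
$p_j\ge\bar C(Y_iY_j)^{-q}$. This includes $j=i$, since $p_i=1\ge\bar C$. By convexity of
$y\mapsto y^{-q}$ and of $z\mapsto e^{c|z|}$,
\[
\sum_{j=1}^np_j\ge n\bar C\,(Y_i\bar Y)^{-q},
\qquad
e^{c|L_i|}\le\frac1\Delta\sum_{j=1}^nA_{ij}Y_j\le\frac{n\bar Y}{\Delta}.
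\]
Combining these with \eqref{eq:deg},
\[
\E'e^{c|L_i|}\le\frac2{\bar C}\,Y_i^{q}\,\bar Y^{q+1}
\le\frac2{\bar C}\,(Y_i+\bar Y)^{2q+1}.
\]
With $c'=c/(2q+1)$, Jensen's inequality gives $\E'e^{c'|L_i|}\le(2/\bar C)(Y_i+\bar Y)$.
Averaging over $i$ and taking expectations, we get
$\E e^{c'|L_{m_1}|}\le(4/\bar C)\,\E\bar Y$. \qed

\subsection{Proof of Corollary \ref{cor:hydro}}

Choose bounded continuous functions $f_1,f_2,\dots$ on $\mathcal E_t$ that determine weak
convergence. The map $\eta\mapsto(\int f_l\,d\eta)_{l\in\N}$ embeds the probability
measures on $\mathcal E_t$ homeomorphically in $\R^\N$, where convergence in distribution
means convergence of the finite-dimensional laws. The first claim is therefore Lemma
\ref{lem:sub} with $k=1$ and $\varphi=(f_1,\dots,f_{d'})$ for each $d'$.

The second marginal of $\nu^n_{m_1}$ is $\frac1n\sum_j\delta_{Z^n_j[t]}$, and that of
$\nu$ is the deterministic measure $\mu_t$. This gives the second claim. Finally, the
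transition rules commute with relabeling the agents. If $Z^n(0)$ is exchangeable, the law
of $(Z^n_i[t],\nu^n_i)$ therefore does not depend on $i$. \qed

\end{document}
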